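\documentclass{elsarticle}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{frontmatter}

\title{Search bounds for inhomogeneous quadratic equations in three and four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A search bound for a diophantine equation is a bound for its smallest solution, valid whenever a solution exists. For a quadratic equation in $n=3$ or $4$ variables with height $H$ and determinant $\Delta\neq0$, we prove a search bound $O(H^{n+\eps}\Delta^{c})$ with $c<2$, and we show that the exponent $n$ is best possible. In terms of the height alone, this replaces Dietmann's bounds $H^{2100}$ and $H^{84}$ by $H^{7.68+\eps}$.
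\end{abstract}

\begin{keyword}
search bounds \sep quadratic polynomials \sep lattice cosets \sep spin groups

\MSC[2020] 11D09 \sep 11E12 \sep 11E20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider a quadratic polynomial
\[
f(x)=Q(x)+b\cdot x+c,\qquad Q(x)=\tfrac12x^TAx,
\]
in $n$ variables, with integer coefficients of absolute value at most $H$. We assume throughout that $\Delta:=|\det A|$ is not zero; note that $\Delta\ll H^n$. If $f$ has an integral zero, how large can the smallest one be? Let $\Lambda_n(H)$ be the least number such that every such $f$ with an integral zero has one of Euclidean length $|x|\leq\Lambda_n(H)$.

Siegel \cite{Si72} gave the first computable bound for $\Lambda_n(H)$. It is exponential in $H$, and Kornhauser \cite{K90a} showed that no polynomial bound exists when $n=2$. For $n\geq5$ he obtained a polynomial bound \cite{K90b}, which Dietmann \cite{D03} improved. The same paper of Dietmann treats the two remaining cases, with the bounds
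\[
\Lambda_3(H)\ll H^{2100},\qquad \Lambda_4(H)\ll H^{84}.
\]
To our knowledge these have not been improved; see \cite{F13,M02} for surveys. By contrast, the optimal exponents are known for nontrivial zeros of quadratic forms and for rational zeros of quadratic polynomials. They are $(n-1)/2$, by work of Cassels and Kneser \cite[Chapter 6]{C78}, and $n/2$, by work of Masser \cite{M98}. From now on $n$ is $3$ or $4$.

As in \cite{CO13,Ha15}, we regard the equation as a representation problem for a lattice coset. Let $L=\Z^n$, $V=\Q^n$ and $B(x,y)=x^TAy$, so that $B(x,x)=2Q(x)$ and the dual lattice is $L^\#=A^{-1}\Z^n$. Put
\[
\nu:=A^{-1}b\in L^\#,\qquad m:=Q(\nu)-c,\qquad D:=-2m\det A\in\Z .
\]
Then $f(x)=Q(x+\nu)-m$ and $|D|\ll H^{n+1}$. By a \emph{solution} we mean a vector $y\in\nu+L$ with $Q(y)=m$. When $Q$ is an indefinite ternary form, the real quadric $f=0$ is a hyperboloid of two sheets exactly when $D<0$.

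Our main theorem determines the exponent of $H$ in the search bound, with a small power of the determinant as the only loss. It is proved in section 3, using the lemmas of section 2.

\begin{theorem}\label{main}
Let $n\in\{3,4\}$ and $\eps>0$.
\begin{enumerate}[(1)]
\item If $f$ has an integral zero, then it has one with
\[
|x|\ll_\eps\begin{cases}H^{3+\eps}\Delta^{39/25}&\text{if }n=3,\\ H^{4+\eps}\Delta^{23/25}&\text{if }n=4.\end{cases}
\]
In particular, $\Lambda_n(H)\ll_\eps H^{7.68+\eps}$.
\item For every large $H$ there is an $f$ with $\Delta\ll1$ which has integral zeros, all of them satisfying $|x|\gg H^n$.
\item Let $n=3$, and consider those $f$ for which $f=0$ has two sheets.
\begin{enumerate}[(a)]
\item A sheet which contains an integral point contains one with
\[
|x|\ll_\eps H^{3+\eps}\Delta^{39/25}(1+H/\Delta)^{1/2}.
\]
\item For every large $H$ there is an $f$ with $\Delta\ll1$ and a sheet which contains integral points, all of them satisfying $|x|\gg H^{7/2}$.
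\end{enumerate}
\end{enumerate}
\end{theorem}

Thus for equations of bounded determinant the exact exponents are $3$ and $4$, and the first becomes $7/2$ if the sheet is prescribed. We do not determine the exponent of $\Lambda_n(H)$ itself, where $\Delta$ is unrestricted; the theorem places it between $n$ and $7.68$. The constants are effective except when $n=3$, $Q$ is isotropic and $D<0$, where we use Siegel's lower bound for $L(1,\chi)$. Remark \ref{effective} gives the effective bound $\Lambda_3(H)\ll_\eps H^{8.18+\eps}$.

Our basic step is to move a given solution by the spin group of $L$, using the spectral gap. Li and Margulis \cite{LM16} used decay of matrix coefficients to prove Masser's conjecture on equivalence of quadratic forms. Lemma \ref{diam} is a version of the diameter estimate of Chu and Li \cite{CL16}, which Steiner \cite{St22} sharpened for Eichler orders. For isotropic $Q$ this step alone loses powers of $H$ in the cusps, and we avoid the loss by constructing solutions in other orbits. The examples in (2) and (3) start from a substitution like the one in Kneser's example, and then force the solutions to be highly imprimitive. In four variables an anisotropic prime does this. In three variables it is done by quadratic reciprocity, as with primitive spinor exceptions \cite{EHH94}.

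\section{Preliminaries}

We refer to \cite{C78,OM} for quadratic spaces, lattices and Clifford algebras. Isotropy of $Q$ always means isotropy over $\Q$. Implied constants depend at most on $\eps$, whose value may change from line to line.

A \emph{majorant} is a Euclidean norm on $V_\R$ with an orthonormal basis in which $B$ is diagonal with entries $\pm1$. For any majorant, $|B(u,v)|\leq\|u\|\|v\|$ and $L$ has covolume $\Delta^{1/2}$. The majorant is \emph{adapted} to $y$ if $y$ is a multiple of a vector in such a basis, in which case $\|y\|^2=2|Q(y)|$. Every $y$ with $Q(y)\neq0$ has an adapted majorant.

Let $\lambda_1,\dots,\lambda_n$ be the absolute values of the eigenvalues of $A$. They are $O(H)$ and their product is $\Delta$. In suitable linear coordinates $\xi_i$ we have
\[
2Q(v)=\sum\pm\xi_i^2,\qquad |v|^2=\sum\xi_i^2/\lambda_i,
\]
and we let $\|v\|_0^2:=\sum\xi_i^2$. This is a majorant. Since $\lambda_i\gg\Delta H^{1-n}$,
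\begin{equation}\label{sizes}
|v|\ll H^{\frac{n-1}2}\Delta^{-\frac12}\|v\|_0,\qquad R:=1+|m|^{\frac12}\ll H^{\frac{n+1}2}\Delta^{-\frac12}.
\end{equation}
Also $|\nu|\ll H^n$, so for the upper bounds in Theorem \ref{main} it is enough to bound $|y|$ for some solution $y$. Finally, $|Av|^2\ll H\|v\|_0^2$ gives
\begin{equation}\label{dual}
\|v\|_0\gg H^{-1/2}\qquad(0\neq v\in L^\#).
\end{equation}

For the rest of this section $Q$ is indefinite. Let $C$ be the even Clifford algebra of $V$, let $\cO\subset C$ be the even Clifford ring of $L$, and let $g\mapsto\bar g$ be the reversal. Then $C$ is a quaternion algebra over its center $F$. Here $F=\Q$ if $n=3$, while $F$ is a quadratic field or $\Q\times\Q$ if $n=4$. When $Q$ is anisotropic, $C$ is a division algebra or a product of two. The spin group is defined by $g\bar g=1$ and acts on $V$ by $g\cdot v=gvg^{-1}$. Write $\Gamma$, $\Gamma_p$ and $G$ for its points in $\cO$, $\cO_p$ and $C_\R$.

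Thus $G\cong\SL_2(F\otimes\R)$. We fix a Haar measure on each of $\SL_2(\R)$ and $\SL_2(\C)$, and use the product measure on $\SL_2(\R)^2$. The standard maximal compact subgroup $K$ fixes one majorant, and this identifies $G/K$ with the set of all majorants. Put
\[
\|g\|_*:=\prod_{\sigma:F\to\C}\|\sigma g\|_{\rm op}.
\]
For the majorant fixed by $K$, the operator norm of $g$ on $V_\R$ is $\|g\|_*^2$ if $n=3$, and $\|g\|_*$ if $n=4$.

\begin{lemma}\label{coset}
If $g\in\Gamma_p$ and $y\in L_p^\#$, then $g\cdot y\in y+L_p$. In particular, $\Gamma$ permutes the solutions.
\end{lemma}

\begin{proof}
For $u,v\in L_p$ we have $uvy-yuv=B(v,y)u-B(u,y)v\in L_p$. Hence $gy-yg$ lies in the odd part of the Clifford ring of $L_p$, and so does $(gy-yg)\bar g=g\cdot y-y$. That odd part meets $V_p$ in $L_p$.\qed
\end{proof}

Let $\mathfrak g=\{X\in C:\bar X=-X\}$ be the Lie algebra, and let $\mathfrak l=\mathfrak g\cap\cO$. We identify $\bigwedge^2V$ with $\mathfrak g$ by $u\wedge v\mapsto uv-vu$, so that $\bigwedge^2L\subseteq\mathfrak l$.

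\begin{lemma}\label{vol}
The covolume of $\Gamma$ in $G$ is $O(\Delta^{(n-1)/2+\eps})$.
\end{lemma}

\begin{proof}
Take an invariant volume form with value $1$ on a basis of $\mathfrak l$, and let $\omega_\infty$ and $\omega_p$ be the resulting measures. The spin group has Tamagawa number $1$ \cite{W82}, so
\[
\omega_\infty(\Gamma\backslash G)\prod_p\omega_p(\Gamma_p)\leq1 .
\]
In the norm induced by a majorant, $\bigwedge^2L$ has covolume $\Delta^{(n-1)/2}$. The fixed Haar measure is therefore at most $O(\Delta^{(n-1)/2})\,\omega_\infty$. For $p\nmid2\Delta$, the group $\Gamma_p$ is $\SL_2$ over the integers of the unramified algebra $F\otimes\Q_p$, and $\omega_p(\Gamma_p)\geq(1-p^{-2})^2$. By the divisor bound, it remains to show that $\omega_p(\Gamma_p)\gg1$ for every $p$.

Let $S$ be the set of $X\in\mathfrak l_p$ for which $1-X$ is a unit of $\cO_p$. The determinant of multiplication by $1-X$ is an integral polynomial in $X$ of degree at most $8$, with constant term $1$. So $S$ has measure at least $\max(p^{-6},1-8/p)\gg1$. The Cayley transform $h(X)=(1+X)(1-X)^{-1}$ maps $S$ injectively into $\Gamma_p$, and
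\[
h^{-1}dh=2(1+X)^{-1}\,dX\,(1-X)^{-1}.
\]
Apart from the factor $2$, the right side is an automorphism of $\mathfrak l_p$. Hence $\omega_p(h(S))\gg1$.\qed
\end{proof}

In the next lemma $F'$ is $\Q$ or a quadratic field, and $\mathcal A$ is a quaternion algebra over $F'$ which splits at the infinite places. Let $\Gamma'$ be a congruence subgroup of the norm one group of an order in $\mathcal A$, with covolume $\mathcal V$ in $G'=\SL_2(F'\otimes\R)$. For right $K$-invariant $\phi_1,\phi_2\in L^2(\Gamma'\backslash G')$ and $g\in G'$, we have
\begin{equation}\label{gap}
\int\phi_1(h)\phi_2(hg)\,dh=\frac1{\mathcal V}\int\phi_1\int\phi_2+O\big(\|g\|_*^{-25/32+\eps}\|\phi_1\|_2\|\phi_2\|_2\big).
\end{equation}
This is the bound $7/64$ towards the Ramanujan conjecture at the infinite places \cite{KS03,BB11}, transferred to $\mathcal A$ by the Jacquet--Langlands correspondence; note that $25/32=1-2\cdot7/64$. The implied constant comes from the estimate for spherical functions on $G'$, so it does not depend on $F'$, $\mathcal A$ or $\Gamma'$. Let $\mathcal U$ be the set of $h\in G'$ for which every $\sigma h-1$ has Frobenius norm less than $1/2$.

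\begin{lemma}\label{diam}
Let $g_1,g_2\in G'$. Suppose that $g_i^{-1}\gamma g_i\notin\mathcal U$ for $i=1,2$ and for every unipotent $\gamma\neq1$ in $\Gamma'$. Then some $\gamma\in\Gamma'$ satisfies $\|g_1^{-1}\gamma g_2\|_*\ll\mathcal V^{32/25+\eps}$.
\end{lemma}

\begin{proof}
If $g_i^{-1}\gamma g_i\in\mathcal U$, then the reduced trace of $\gamma-1$ is an algebraic integer whose conjugates are all less than $1$ in absolute value. It is therefore zero, so $\gamma$ is unipotent and $\gamma=1$.

Let $\Omega$ be the compact set $\{\|h\|_*\leq2\}$, and let $\phi_i(h)$ count the $\gamma\in\Gamma'$ with $g_i^{-1}\gamma h\in\Omega$. By the last paragraph these elements of $\Omega$ are uniformly separated, so $\phi_i\ll1$. As $\int\phi_i$ is the volume of $\Omega$, we get $\|\phi_i\|_2\ll1$ and $\mathcal V\gg1$. Choose $g$ with $\|g\|_*$ a large constant multiple of $\mathcal V^{32/25+\eps}$. Then \eqref{gap} is positive, and so $g_1^{-1}\gamma g_2\in\Omega g\Omega^{-1}$ for some $\gamma$.\qed
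\end{proof}

For a primitive isotropic vector $e\in L$, define $t=t(e)>0$ by $B(e,L)=t\Z$. Put $W=(L\cap e^\perp)/\Z e$, and let $w>0$ generate the ideal spanned by $Q(W)$. Extending $e$ to a basis of $L\cap e^\perp$, and then of $L$, shows that $\det A=-t^2\det W$. Since $e/t$ generates $L^\#\cap\Q e$, this and \eqref{dual} give
\begin{equation}\label{tw}
t^2w^{n-2}\leq\Delta,\qquad \|e\|_0\gg tH^{-1/2}.
\end{equation}

Suppose now that $n=3$ and $Q$ is isotropic. We identify $C$ with $M_2(\Q)$ in such a way that $\cO\subseteq M_2(\Z)$, and the majorants with the points of the upper half plane. Two majorants at hyperbolic distance $d$ differ by a factor of at most $\exp(d)$. At the majorant $gK$, let $\|X\|$ denote the Frobenius norm of $g^{-1}Xg$.

The formula $B(\iota(u\wedge v),z)=\det(u,v,z)$ defines an equivariant isomorphism $\iota:\mathfrak g\to V$ which carries $\bigwedge^2L$ onto $L^\#$. Computing in an orthonormal basis gives
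\[
\|X\|\asymp\Delta^{1/2}\|\iota X\|,\qquad |\det X|\asymp\Delta|Q(\iota X)|.
\]
Let $X_e$ generate the group $\mathfrak l\cap\iota^{-1}(\Q e)$. The nilpotent elements of $\cO$ are the integer multiples of the various $X_e$. For $X\in\mathfrak l$ we have $2X=X-\bar X\in\bigwedge^2L$, and so for every majorant
\begin{equation}\label{Xe}
\|X_e\|\asymp\Delta^{1/2}\|e\|/t.
\end{equation}
We call a majorant \emph{thick} if $\|X_e\|\geq1$ for every $e$. When $Q$ is anisotropic, in three or four variables, we call every majorant thick.

\begin{lemma}\label{move}
Suppose that $n=3$ or that $Q$ is anisotropic. Let $\|\cdot\|$ and $\|\cdot\|'$ be thick majorants, and let $y\in V$. Then there is $\gamma\in\Gamma$ with
\[
\|\gamma\cdot y\|'\ll\Delta^{\beta+\eps}\|y\|,\qquad \beta:=\begin{cases}64/25&\text{if }n=3,\\48/25&\text{if }n=4.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|'$ and $\|\cdot\|$ correspond to $g_1K$ and $g_2K$, and let $\mathcal V$ be the covolume of $\Gamma$. By Lemma \ref{vol} it suffices to find $\gamma$ with $\|g_1^{-1}\gamma g_2\|_*\ll\mathcal V^{32/25+\eps}$. If $F$ is a field this is Lemma \ref{diam}, whose hypothesis follows from thickness.

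If $F=\Q\times\Q$, then $C$ is a product of two division algebras. The image and the kernel of the first projection of $\Gamma$ are congruence subgroups in the two factors, and the product of their covolumes is $\mathcal V$. Apply Lemma \ref{diam} to the image to choose the first component of $\gamma$. Then apply it to the kernel to correct the second component.\qed
\end{proof}

\begin{lemma}\label{cusp}
Let $n=3$ and let $Q$ be isotropic. Suppose that a majorant satisfies $\|X_e\|\geq\delta>0$ for all $e$. Then every geodesic through it contains a thick majorant which differs from it by a factor of at most $\max(1,2/\delta)$. For $\|\cdot\|_0$ this factor is $O((1+H/\Delta)^{1/2})$.
\end{lemma}

\begin{proof}
Each set $\{\|X_e\|<1\}$ is an open horoball. If $e'\neq\pm e$, then the trace of $X_eX_{e'}$ is a nonzero integer, so $\|X_e\|\|X_{e'}\|\geq1$. Thus the horoballs are disjoint and their boundary points are thick.

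Suppose that the majorant lies in the horoball of $e$. Placing this cusp at infinity makes $\|X_e\|$ inversely proportional to the imaginary part. In one of the two directions along a geodesic, moving a distance $d$ divides the imaginary part by at least $\cosh d$. So the boundary is reached with $\exp(d)\leq2/\delta$. The last assertion follows from \eqref{tw} and \eqref{Xe}.\qed
\end{proof}

\begin{lemma}\label{start}
Let $n=3$, let $Q$ be isotropic, and let $y$ be a solution. Then there are a solution $y'$ and a thick majorant with $\|y'\|\ll H^\eps R$. If $D<0$, then $y'$ can be taken on the same sheet as $y$.
\end{lemma}

\begin{proof}
Suppose that $D=0$. Then $y$ is a rational multiple of some $e$, and subtracting an integer multiple of $e$ gives a solution $y'=se$ with $|s|\leq1$. A majorant with $\|X_e\|=1$ is thick, and it has $\|e\|\ll1$ by \eqref{tw} and \eqref{Xe}.

Suppose that $D>0$. Then $y^\perp$ is indefinite, and the majorants adapted to $y$ form a geodesic. A geodesic cannot be covered by disjoint open horoballs, so one of these majorants is thick. We take $y'=y$.

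Suppose that $D<0$. Identify a traceless matrix $X$ with the binary form $v\mapsto\det(v,Xv)$. Then $\iota^{-1}y$ becomes $s\phi$, where $s\in\Z$ and $\phi$ is a primitive positive definite form of discriminant $d$, with $|d|\ll|D|\ll H^4$. The majorant adapted to $y$ is the root of $\phi$ in the upper half plane.

By Siegel's theorem the genus of $\phi$ contains $\gg|d|^{1/2-\eps}$ classes. The congruence $x^2\equiv d\pmod{4a}$ has $O(a^\eps\gcd(a,d)^{1/2})$ solutions, so only $O(Y|d|^\eps)$ reduced forms have first coefficient at most $Y$. Hence the genus contains a reduced form $\phi'$ with first coefficient $\gg|d|^{1/2-\eps}$. The root of $\phi'$ lies in the standard fundamental domain and has imaginary part $O(H^\eps)$. So the vector $y''$ corresponding to $s\phi'$ has norm $O(H^\eps R)$ for the majorant at the point $i$.

For each $p$, the forms $\phi$ and $\phi'$ are equivalent over $\Z_p$. Moreover $\phi$ has an automorph of determinant $-1$ over $\Z_p$, namely the reflection in a vector whose value is a unit. Thus $y''=h_p\cdot y$ with $h_p\in\SL_2(\Z_p)$. By strong approximation there is $h\in\SL_2(\Z)$ with $h^{-1}h_p\in\Gamma_p$ for all $p$. Lemma \ref{coset} shows that $y'=h^{-1}\cdot y''$ is a solution. It lies on the sheet of $y$ because $\phi'$ is positive definite. Its norm at $h^{-1}i$ is $O(H^\eps R)$, and this point is thick because $\cO\subseteq M_2(\Z)$.\qed
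\end{proof}

The remaining lemmas construct solutions with a prescribed value of $B(y,e)$. In them $n$ is again $3$ or $4$, a primitive isotropic vector $e\in L$ is fixed, and a solution is assumed to exist.

\begin{lemma}\label{local}
There are $y_0\in\nu+L$, a positive divisor $a_0$ of $12t^2w$ whose prime factors all divide $t$, and an integer $c_0$ prime to $t$, such that
\[
B(y_0,e)=a_0c_0,\qquad Q(y_0)\equiv m\pmod{a_0}.
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it suffices to fix $p\mid t$ and to find $y'\in\nu+L_p$ such that $B(y',e)$ divides both $12t^2w$ and $Q(y')-m$. Here and in the rest of the proof, divisibility is in $\Z_p$.

Let $y$ be a solution. If $B(y,e)$ divides $12t^2w$, take $y'=y$. Otherwise put
\[
s(z)=B(z,e)/t,\qquad P(z)=Q(y+z)-m=B(y,z)+Q(z).
\]
It is enough to find $z\in L_p$ with
\begin{equation}\label{want}
s(z)\mid12tw,\qquad ts(z)\mid P(z),
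\end{equation}
because then $B(y+z,e)$ has the same valuation as $ts(z)$.

Write $B(y,L_p)=q\Z_p$. If $t\mid q$, take $z=tu_0$ with $s(u_0)=1$. We may therefore assume that $pq\mid t$. Both $s$ and $\ell:=B(y,\cdot)/q$ are primitive linear forms on $L_p$.

Suppose that $p\geq5$ and $Q\not\equiv0\pmod p$. The quartic $s\ell Q$ is nonzero modulo $p$, so its value at some $u\in L_p$ is a unit. Then $z=-q\ell(u)Q(u)^{-1}u$ has $P(z)=0$ and $s(z)\mid t$.

In the remaining cases put $\eta=1$ if $p\geq5$ and $\eta=p$ if $p\leq3$. Let $P_1=\ell+\eta Q$. Then $P_1\equiv\ell\pmod p$ and $P(\eta qz)=\eta q^2P_1(z)$. Choose $u_0\in L_p$ with $s(u_0)$ and $\ell(u_0)$ both units, and $u\in L_p\cap e^\perp$ with $Q(u)\Z_p=w\Z_p$. Since $P_1(u)+P_1(-u)=2\eta Q(u)$, we may choose the sign of $u$ so that $P_1(u)\mid2\eta w$. The polynomial $\tau\mapsto P_1(u+\tau u_0)$ has a unit as linear coefficient and a multiple of $p$ as quadratic coefficient. By Hensel's lemma it has a root $\tau\in\Z_p$ with the same valuation as $P_1(u)$. Now $z=\eta q(u+\tau u_0)$ has $P(z)=0$ and $s(z)\mid2\eta tw$, which gives \eqref{want}.\qed
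\end{proof}

Put $M=2\Delta\max(1,|D|)$. We call an integer $k$ \emph{admissible} if $k\equiv c_0\pmod t$, $\gcd(k,M)=1$ and, when $n=3$, also $\left(\frac Dp\right)=1$ for every prime $p\mid k$. The norm $\|\cdot\|_0$ induces a majorant on $e^\perp/\R e$, in which $W$ has covolume $\Delta^{1/2}/t$. Let $\rho$ be the covering radius of $W$, and put
\[
E:=\|e\|_0^{-1}+\rho^2\|e\|_0 .
\]

\begin{lemma}\label{build}
If $k$ is admissible and $a=a_0k$, then there is a solution $y$ with
\[
\|y\|_0\ll|a|E+|m|\,\|e\|_0/|a|.
\]
\end{lemma}

\begin{proof}
Choose $u_0\in L$ with $B(u_0,e)=t$, and put $y_1=y_0+a_0t^{-1}(k-c_0)u_0$. Then $B(y_1,e)=a$ and $Q(y_1)\equiv m\pmod{a_0}$.

Let $p\mid k$. Then $L_p$ is unimodular and contains $\nu$. It is the orthogonal sum of a hyperbolic plane containing $e$ and a copy of $W_p$. If $u$ is the component of $y_1$ in $W_p$, then $Q(y_1)\equiv Q(u)\pmod{a\Z_p}$. Moreover $W_p$ represents $m$. For $n=4$ this is because $m$ is zero or a unit, and a binary unimodular lattice represents every unit. For $n=3$ it is the condition $\left(\frac Dp\right)=1$.

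Since $\gcd(a_0,k)=1$, we can therefore add an element of $a_0(L\cap e^\perp)$ to $y_1$ to obtain $y_2\in\nu+L$ with
\[
B(y_2,e)=a,\qquad Q(y_2)\equiv m\pmod a.
\]
These two properties are unchanged on adding an element of $a(L\cap e^\perp)$.

Define $e'\in V_\R$ by $B(e',\cdot)=\langle e,\cdot\rangle_0/\|e\|_0^2$. It is isotropic, with $B(e,e')=1$ and $\|e'\|_0=\|e\|_0^{-1}$. The space $\{e,e'\}^\perp$ is isometric to $e^\perp/\R e$, so we may assume that the component $u$ of $y_2$ in this space has $\|u\|_0\leq|a|\rho$. Then $y=y_2-a^{-1}(Q(y_2)-m)e$ is a solution. It has the form
\[
y=ae'+u+\frac{m-Q(u)}{a}\,e,
\]
and the bound follows because $\rho\leq E$.\qed
\end{proof}

In three variables, admissible integers of a given sign need not exist. The next lemma allows both signs, which amounts to allowing both sheets.

\begin{lemma}\label{split}
Let $n=3$ and $D<0$. There is a constant $C_\eps$ such that for every $Z\geq C_\eps H^{3/2+\eps}t^{11/4}$ there is an admissible $k$ with $Z\leq|k|\leq2Z$.
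\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\Q(\sqrt D)$; it is odd and has conductor $O(H^4)$. For $k>0$, put $\alpha(k)=\prod_{p\mid k}(1+\chi(p))$ if $k$ is square-free and prime to $M$, and $\alpha(k)=0$ otherwise. Fix a nonzero smooth function $\Phi\geq0$ supported in $[1,2]$. It suffices to prove the positivity of
\[
S:=\sum_{\pm}\ \sum_{k\equiv\pm c_0\,(t)}\alpha(k)\Phi(k/Z)=\frac2{\varphi(t)}\sum_{\substack{\psi\bmod t\\ \psi(-1)=1}}\bar\psi(c_0)\sum_k\alpha(k)\psi(k)\Phi(k/Z).
\]
Let $\delta>0$ be small in terms of $\eps$. Comparing Euler products, we find
\[
\sum_k\alpha(k)\psi(k)k^{-s}=L(s,\psi)L(s,\chi\psi)J_\psi(s),
\]
where $J_\psi$ is holomorphic and $O(H^\delta)$ for $\Re s\geq\frac12+\delta$. For principal $\psi$ we also have $J_\psi(1)\gg H^{-\delta}$.

Apply Mellin inversion and move to the line $\Re s=\frac12+\delta$. Each $\chi\psi$ is odd, so only the principal $\psi$ gives a pole. By Siegel's theorem, its contribution to $S$ is positive and $\gg Zt^{-1}H^{-O(\delta)}$. On the new line, Burgess's theorem \cite{Bu63} bounds the $L$-function of a character modulo $q$ by $O(|s|^{O(1)}q^{3/16+\delta})$. The integrals therefore contribute
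\[
O\big(Z^{1/2+\delta}t^{3/8}H^{3/4+O(\delta)}\big),
\]
which is smaller than the polar term in the stated range of $Z$.\qed
\end{proof}

\section{Proof of Main Theorem}

\begin{pot}
We begin with the upper bounds (1) and (3)(a). If $Q$ is definite, then every solution has $\|y\|_0\ll R$, and \eqref{sizes} gives $|y|\ll H^n$. So let $Q$ be indefinite. Since $G$ is connected, $\Gamma$ preserves each sheet.

\medskip\noindent\emph{Anisotropic $Q$.} Let $y$ be a solution. If $m=0$ then $y=0$. Otherwise apply Lemma \ref{move} to a majorant adapted to $y$ and to $\|\cdot\|_0$. By Lemma \ref{coset} and \eqref{sizes}, this gives a solution of length
\[
\ll H^{\frac{n-1}2}\Delta^{\beta-\frac12+\eps}R\ll H^{n+\eps}\Delta^{\beta-1}.
\]
This proves both (1) and (3)(a) in this case.

\medskip\noindent\emph{Isotropic $Q$ with $n=4$.} Let $e\in L$ be a nonzero isotropic vector with $\|e\|_0$ minimal. We use the theorem of Birch and Davenport \cite{BD58}: if a real form with bounded coefficients is integer-valued and isotropic on a lattice, then it has a nontrivial zero in the lattice of length at most a constant times the covolume. In the coordinates $\xi_i$, this gives $\|e\|_0\ll\Delta^{1/2}$.

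Let $\mu$ be the length of a shortest nonzero vector of $W$, so that $\rho\ll\Delta^{1/2}/(t\mu)$. If this vector is anisotropic, then $\mu^2\geq2w$. If it is isotropic, then it lifts to an isotropic vector of $L$ of squared length at most $\mu^2+\frac14\|e\|_0^2$, and the minimality of $e$ gives $\mu\gg\|e\|_0$. In both cases
\[
E\ll\frac\Delta{t^2}\left(\frac{\|e\|_0}w+\frac1{\|e\|_0}\right).
\]
By \eqref{tw} it follows that
\[
E\|e\|_0\ll\Delta^2,\qquad a_0tE\ll t\Delta^{3/2}+w\Delta H^{1/2}\ll\Delta^2+\Delta^{3/2}H^{1/2}.
\]
By inclusion and exclusion over the primes dividing $M$, every interval of length a sufficiently large constant times $tH^\eps$ contains an admissible integer. So there is an admissible $k$ with
\[
a_0k\asymp\max\big(a_0tH^\eps,\ (|m|\,\|e\|_0/E)^{1/2}\big).
\]
Lemma \ref{build} now gives a solution with $\|y\|_0\ll H^\eps(\Delta^2+\Delta^{3/2}H^{1/2})+R\Delta$. By \eqref{sizes} and $\Delta\ll H^4$,
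\[
|y|\ll H^{3/2+\eps}\Delta^{3/2}+H^{2+\eps}\Delta+H^4\ll H^{4+\eps}\Delta^{7/8}.
\]
Since $7/8<23/25$, this proves (1) for $n=4$.

\medskip\noindent\emph{Isotropic $Q$ with $n=3$.} Let $\|\cdot\|'$ be any thick majorant. Lemmas \ref{start} and \ref{move} give a solution with
\begin{equation}\label{thick}
\|y\|'\ll H^\eps\Delta^{64/25}R.
\end{equation}
If $D<0$, they give one on each sheet that contains a solution. Choosing $\|\cdot\|'$ near $\|\cdot\|_0$ by Lemma \ref{cusp}, and using \eqref{sizes}, we obtain (3)(a). If $\|\cdot\|_0$ is itself thick, we obtain (1) as well. We may therefore assume that $\|X_e\|_0<1$ for some $e$. By \eqref{tw} and \eqref{Xe}, this forces $\Delta\ll H$.

Suppose first that $D\geq0$. After changing the sign of $f$ and renumbering, we may assume that $2Q=\xi_1^2+\xi_2^2-\xi_3^2$ and $\lambda_1\leq\lambda_2$. Then
\[
0\leq m=\tfrac12b^TA^{-1}b-c\ll H^2/\lambda_1,
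\]
so $R\ll H\lambda_1^{-1/2}$. The hyperbolic rotations of the $(\xi_2,\xi_3)$-plane move $\|\cdot\|_0$ along a geodesic. By Lemma \ref{cusp}, this geodesic contains a thick majorant with
\[
|\xi_1(v)|\leq\|v\|',\qquad |\xi_2(v)|,\ |\xi_3(v)|\ll(H/\Delta)^{1/2}\|v\|'.
\]
We have $\lambda_1\gg\Delta/H^2$, and $\lambda_1\lambda_i\gg\Delta/H$ for $i=2,3$. So \eqref{thick} gives
\[
|y|\ll H^{1+\eps}\Delta^{64/25}\Big(\lambda_1^{-1}+(H/\Delta)^{1/2}\max_{i=2,3}(\lambda_1\lambda_i)^{-1/2}\Big)\ll H^{3+\eps}\Delta^{39/25}.
\]

Suppose next that $D<0$. Here $\rho\leq\Delta^{1/2}/t$, so \eqref{Xe} gives $\rho\|e\|_0\ll1$. Hence $E\ll\|e\|_0^{-1}\ll H^{1/2}/t$. Also $a_0\ll\Delta$ and $t\leq\Delta^{1/2}$, by \eqref{tw}. Apply Lemma \ref{split} with
\[
Z=\max\big(C_\eps H^{3/2+\eps}t^{11/4},\ R\|e\|_0\big).
\]
Lemma \ref{build} then gives a solution with
\[
\|y\|_0\ll\Delta\big(H^{2+\eps}t^{7/4}+R\big)\ll H^{2+\eps}\Delta^{15/8}.
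\]
Therefore $|y|\ll H^{3+\eps}\Delta^{11/8}$. Since $11/8<39/25$, the proof of (1) is complete.

\medskip\noindent\emph{The lower bounds.} Both examples have the following shape. Let $Q_0$ be a fixed integral form, with bilinear form $B_0$ normalized by $B_0(y,y)=2Q_0(y)$, and let $T$ be large. Suppose that we have $m\in\Z$, $z\in\Z^n$ and a unimodular matrix $U$ with columns $u_i$, such that
\begin{equation}\label{data}
Q_0(z)-m\ll T^2,\qquad B_0(z,u_i)\ll T^2,\qquad B_0(u_i,u_j)\ll T^2.
\end{equation}
Given $y_*\in\Z^n$ with $Q_0(y_*)=m$, choose $x_*\in\{0,1,2,3\}^n$ with $z+Ux_*\equiv y_*\pmod4$, and put
\[
f(x)=Q_0(y)-m,\qquad y=z+U(x_*+4x).
\]
The coefficients of $f$ are $O(T^2)$, and $\Delta$ does not depend on $T$. The integral zeros of $f$ correspond to the vectors $y\equiv y_*\pmod4$ with $Q_0(y)=m$, so there is at least one. Each of them satisfies
\begin{equation}\label{lower}
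|B_0(z,y-z)|\ll T^2(1+|x|).
\end{equation}
For a given large $H$ we take $T\asymp H^{1/2}$, small enough that the coefficients of $f$ are at most $H$ in absolute value.

For $n=4$, let $T$ be a power of $3$, and take
\begin{gather*}
Q_0=y_1^2-2y_2^2-3y_3^2-3y_4^2,\qquad m=T^{10},\qquad y_*=(-T^5,0,0,0),\\
z=(T^5+T^3+T,\ T^4-1,\ T^3-T,\ 2T^2).
\end{gather*}
Expanding gives $Q_0(z)=T^{10}-2T^2-2$. The coefficients of $B_0(z,\cdot)$ have orders $T^5,T^4,T^3,T^2$. Repeated division with remainder therefore gives a unipotent triangular $U$, with entries $O(T)$, for which \eqref{data} holds.

If $9\mid Q_0(y)$, then $3\mid y$. So every zero of $f$ has $y=T^5y'$, where $Q_0(y')=1$ and $y_1'\equiv-1\pmod4$. In particular $|y'|\ll|y_1'|\leq2|y_1'-1|$, and
\[
|B_0(z,y-z)|=\big|2T^{10}(y_1'-1)+O(T^9|y'|)\big|\gg T^{10}.
\]
By \eqref{lower}, $|x|\gg T^8\gg H^4$.

For $n=3$, let $T$ be an integer, let $r\equiv3\pmod4$ be a prime in $[T^4,2T^4]$, and take
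\[
Q_0=y_1y_3-y_2^2,\qquad m=r^2,\qquad y_*=(r,0,r).
\]
Put $z_1=T^3$. As $z_2$ runs through $[T^2,2T^2]$, the number $r^2+z_2^2$ increases by $3T^4$ in steps of size $O(T^2)$. So we can choose $z_2$ in this range and $z_3\asymp T^5$ with $Q_0(z)=r^2+O(T^2)$. Since $B_0(z,y)=z_3y_1-2z_2y_2+z_1y_3$, division with remainder gives a basis
\[
(0,1,0),\qquad(0,O(T),1),\qquad(1,O(T),O(T^2))
\]
of $\Z^3$ for which \eqref{data} holds.

The two sheets are distinguished by the sign of $y_1$. On both, $|y_2|\leq(y_1y_3)^{1/2}$. As $z_2\leq\frac12(z_1z_3)^{1/2}$, it follows that $|2z_2y_2|\leq\frac12|z_3y_1+z_1y_3|$. Thus $B_0(z,y)$ has the sign of $y_1$ and absolute value at least $\frac12z_3|y_1|$. On the other hand, $B_0(z,z)$ is positive and of order $T^8$.

If $y_1<0$, then \eqref{lower} gives $|x|\gg T^6\gg H^3$. If $y_1>0$, then $y_1\equiv3\pmod4$ has a prime factor $p\equiv3\pmod 4$. This prime divides $y_2^2+r^2$, so $p=r$ and $y_1\geq r$. Hence $B_0(z,y-z)\gg T^9$, and $|x|\gg T^7\gg H^{7/2}$. This second sheet contains $y_*$, so (2) and (3)(b) are proved.\qed
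\end{pot}

\begin{remark}\label{effective}
Siegel's theorem was used only when $n=3$, $Q$ is isotropic and $D<0$. It can be avoided at a small cost. In this case $y^\perp$ is definite, so $B(y,e)$ is a nonzero integer for every solution $y$ and every $e$. At the majorant adapted to $y$ we therefore have $\|X_e\|\gg\|e\|\gg R^{-1}$. By Lemma \ref{cusp} there is a thick majorant with $\|y\|\ll R^2$. Using this in place of Lemma \ref{start} gives a solution with
\[
|y|\ll H^{5+\eps}\Delta^{53/50}(1+H/\Delta)^{1/2}\ll H^{8.18+\eps},
\]
where the constants are effective.
\end{remark}

\end{document}
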